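\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand\Pr{{\mathop{\mathbb P{}}\nolimits}}
\newcommand\E{\operatorname{\mathbb E{}}}
\newcommand\eps{\varepsilon}
\newcommand\Z{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\PP{{\mathcal P}}
\newcommand\La{\Lambda}
\newcommand\JMd{d_{\mathrm{JM}}}
\newcommand\pH{p_{\mathrm H}}
\newcommand\pT{p_{\mathrm T}}
\newcommand\size{\operatorname{size}}
\newcommand\Piv{\mathrm{Piv}}

\begin{document}
\title{A short proof that the critical probability for Johnson--Mehl percolation is $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Riordan showed that percolation on the planar Johnson--Mehl
tessellation, and on a plane slice of the three-dimensional Voronoi
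tessellation, has critical probability $1/2$, with exponential tails below
$1/2$ for the area, the diameter and the number of cells of a cluster.
We give a short proof of the whole theorem from textbook facts, by simplifying
the decision-tree method of Duminil-Copin, Raoufi and Tassion. It needs no
Russo--Seymour--Welsh estimate, no approximation of the Poisson process,
and no uniqueness theorem.
\end{abstract}

\section{Introduction and results}

Suppose that seeds land on the plane at random places and times, and that each
seed landing on bare ground spreads outwards at unit speed until its neighbours
stop it. The regions that the seeds eventually occupy are the cells of a
\emph{Johnson--Mehl tessellation}, named after the authors of~\cite{JM}, who used
it to model crystallization. If all the seeds land at once, the result is a
Voronoi tessellation.

It is convenient to treat time as a third coordinate. Identify $\RR^2$ with
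$\RR^2\times\{0\}\subset\RR^3$, and let $d$ be either the Euclidean metric $d_2$
on $\RR^3$ or the metric $\JMd$ given by the norm $(w,t)\mapsto\|w\|_2+|t|$, where
$w\in\RR^2$ and $t\in\RR$. Given a homogeneous Poisson process $\PP$ on
$\RR^2\times[0,\infty)$ or on $\RR^3$, the \emph{cell} with \emph{nucleus} $z\in\PP$ is
\[
 V_z=\{x\in\RR^2: d(x,z)=d(x,\PP)\}.
\]
For $d=\JMd$ these cells form the Johnson--Mehl tessellation. For $d=d_2$ they
form a slice of the Voronoi tessellation of $\RR^3$. Let $G$ be the graph on $\PP$
in which two points are adjacent if their cells meet.

Let $0<p<1$. Colour each point of $\PP$, together with its cell, black with
probability $p$ and white otherwise, independently, and write $\Pr_p$ for the
resulting measure. Let $C_0$ be the set of points of the plane joined to the
origin by a black path, and let $C_0^G$ be the corresponding cluster of black
vertices of $G$. Both are empty if the origin is not black. Set
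$\theta(p)=\Pr_p(|C_0^G|=\infty)$ and $\chi(p)=\E_p|C_0^G|$, and define
\[
 \pH=\inf\{p:\theta(p)>0\},\qquad \pT=\inf\{p:\chi(p)=\infty\}.
\]
Our aim is to prove the following result of Bollob\'as and Riordan~\cite{BRJM}.

\begin{theorem}\label{th1}
Let $d$ be $\JMd$ or $d_2$. Then $\theta(p)>0$ if and only if $p>1/2$.
For each $p<1/2$ there is an $a=a(p)>0$ such that
\[
 \Pr_p\bigl(\size(C_0)\ge n\bigr)\le e^{-an}
\]
for all $n\ge1$, where $\size(C_0)$ may be the area of $C_0$, its diameter, or
$|C_0^G|$. In particular, $\pH=\pT=1/2$.
\end{theorem}

The proof in~\cite{BRJM} builds on the long paper~\cite{BRV} about Voronoi
percolation. It combines a Russo--Seymour--Welsh theorem and the Friedgut--Kalai
threshold theorem with a delicate coupling, which allows the Poisson process to
be discretized. For Voronoi percolation other proofs have since appeared; see,
for example, Ahlberg, Tassion and Teixeira~\cite{ATT}. The simplest that we know
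of is due to Duminil-Copin, Raoufi and Tassion~\cite{DRT}. They explore the black
set from a randomly chosen sphere, and apply the decision-tree inequality of
O'Donnell, Saks, Schramm and Servedio~\cite{OSSS}. Last, Peccati and
Yogeshwaran~\cite{LPY} later gave a continuous-time version of this method.

We keep the central idea of~\cite{DRT}, and claim no new general method. The gain
is in the work that surrounds that idea, which we reduce in four ways.

First, the differential inequality in~\cite{DRT} is analysed using its exact form,
and obtaining that form takes two applications of Harris's Lemma and a chain of
black boxes. We use a short induction, in the spirit of Menshikov~\cite{Men}, for
which a much weaker inequality suffices. The weaker inequality needs only
Cauchy--Schwarz at this step, and its constant does not depend on $p$.

Second, in~\cite{DRT} space is cut into boxes whose size tends to zero, with error
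estimates for near and distant boxes. We use unit cubes throughout, adapting a
device of Hirsch, Jahnel and Muirhead~\cite{HJM}.

Third, the proof in~\cite{DRT} that $\theta(1/2)=0$ quotes the uniqueness of the
unbounded component. We run Zhang's argument (see~\cite[Section 11.3]{Gri}) with
six arms instead of four. This produces a trifurcation directly, so only the
counting step of Burton and Keane~\cite{BK} is needed. Glazman, Harel and
Zelesko~\cite{GHZ} use many alternating arms in a similar way.

Finally, \cite{DRT} bounds only the radius of a cluster. The area and the number
of cells need further arguments, the latter because cell sizes are unbounded;
compare Pimentel~\cite{Pim}. We treat all three sizes by one Peierls argument,
applied in three dimensions to the empty balls centred in $C_0$.

Section~\ref{sec_basic} collects elementary facts and lists the standard results
that we quote. In Section~\ref{sec_red} we deduce Theorem~\ref{th1} from a single
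inequality, which is proved in Section~\ref{sec_expl}. The last section comments
on related models.

\section{Basic properties}\label{sec_basic}

Folding the lower half-space onto the upper one changes no distance to a point of
the plane, and a dilation merely rescales the tessellation. So we may assume that
$\PP$ has intensity $1$ on $H=\RR^2\times[0,\infty)$. Write $\La_n=[-n,n]^2$.
For either metric, a ball of radius $r$ centred in $H$ meets $H$ in volume at
least $r^3$, so
\begin{equation}\label{hole}
 \Pr\bigl(d(y,\PP)\ge r\bigr)\le e^{-r^3}\qquad (y\in H,\ r\ge 0).
\end{equation}

If a cell meets $\La_1$, its nucleus is within distance $d(0,\PP)+3$ of the origin.
Conditioning on $d(0,\PP)$ and using \eqref{hole}, we see that the number of such
cells has finite mean. Hence, almost surely, each bounded set meets finitely many
cells, and the expected number of cells meeting $\partial\La_n$ is $O(n)$. By
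\eqref{hole} and the Borel--Cantelli Lemma, a.s.\ $d(x,\PP)\le\|x\|_2/2$ for all
sufficiently distant $x\in\RR^2$, so every cell is compact. The origin a.s.\ lies
in just one cell, so it is black with probability $p$.

For $z=(w,t)\in H$ and a non-empty locally finite $Y\subset H$, the sets
\begin{equation}\label{star}
 \{x\in\RR^2:d(x,z)\le d(x,Y)\}\quad\hbox{and}\quad\{x\in\RR^2:d(x,z)<d(x,Y)\}
\end{equation}
are path-connected or empty. For $d_2$ they are intersections of half-planes.
For $\JMd$ they are star-shaped about $w$: moving $x$ a distance $s$ towards $w$
lowers $d(x,z)$ by $s$, and lowers $d(x,Y)$ by at most $s$. In particular, cells
are path-connected. Thus the components of the black set are path-connected and
correspond to the black clusters of $G$, with unbounded components corresponding
to infinite clusters.

The black and white nuclei form independent Poisson processes $\PP^+$ and $\PP^-$,
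with intensities $p$ and $1-p$. A point $x\in\RR^2$ is black when
$d(x,\PP^+)\le d(x,\PP^-)$. We call it \emph{pure black} if the inequality is strict,
that is, if $x$ is not also white; \emph{pure white} is defined similarly. An event
is \emph{increasing} if it is preserved by adding black nuclei and by deleting white
ones. A nucleus is \emph{pivotal} for an event if changing its colour changes whether
the event holds.

Apart from the Jordan curve theorem and the ergodicity of the coloured process
under horizontal translations, we quote three standard results.
\begin{itemize}
\item \emph{Harris's Lemma} \cite[Theorem 20.4]{LP}. Two increasing events are
positively correlated, and hence so are their complements.
\item \emph{Russo's formula} \cite[Section 2.4]{Gri}. If finitely many points are
independently black with probability $p$, then the derivative in $p$ of the
probability of an increasing event is the expected number of pivotal points.
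\item \emph{The Hex Lemma.} If a square is the union of two closed sets, then either
the first has a component meeting the left and right sides, or the second has one
meeting the top and bottom. (Take a limit of winning paths in the game of
Hex~\cite{Gale} on finer and finer boards.)
\end{itemize}

The following lemma disposes of points that have both colours. A \emph{ray} is a
continuous path $[0,\infty)\to\RR^2$ tending to infinity.

\begin{lemma}\label{l_ray}
Almost surely, if there is an unbounded black component, then there is a pure
black ray.
\end{lemma}

\begin{proof}
Condition on $\PP^-$. For $z\in H$ let $K_z$ and $U_z$ be the two sets in
\eqref{star}, in that order, with $Y=\PP^-$. Call a pair $(z,z')$ \emph{exceptional}
if $K_z$ meets $K_{z'}$ but $U_z$ does not meet $U_{z'}$. If we lower $z$ and $z'$
within $H$ by the same positive amount, every point of the old $K_z\cap K_{z'}$
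lies in the new $U_z\cap U_{z'}$. So each line of pairs obtained by a common vertical
shift contains at most one exceptional pair. By Fubini's Theorem the exceptional
pairs form a null set, and a.s.\ no two distinct points of $\PP^+$ form one.

An unbounded black component gives an infinite black path $z_1z_2\ldots$ in $G$.
Since $V_{z_i}\subset K_{z_i}$, consecutive sets $U_{z_i}$ meet. These sets are
path-connected and pure black, and a bounded region meets only finitely many of
them, so their union contains a ray.
\end{proof}

The pure black set is open, so a pure black ray puts some rational point in an
unbounded black component. Hence, if $\theta(p)=0$, there is a.s.\ no unbounded
black component.

\section{Reduction to an inequality for long paths}\label{sec_red}

For $n\ge2$ let $A_n$ be the event that a black path joins $\La_1$ to
$\partial\La_n$. Set $f_n(p)=\Pr_p(A_n)$ and $f_0=f_1=1$, and let
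\[
 \bar f_n=\frac{f_0+f_1+\cdots+f_{n-1}}{n}.
\]
Both $f_n$ and $\bar f_n$ are non-decreasing in $p$. As $f_n$ is non-increasing in $n$,
\begin{equation}\label{avg}
 f_n\le\bar f_n\qquad\hbox{and}\qquad \bar f_{8n}\le \bar f_n/8+f_n.
\end{equation}
The following inequality says that once $\bar f_n$ is small, a slight decrease in
$p$ has a large effect on $f_n$. We prove it in the next section.

\begin{theorem}\label{th_key}
There is an absolute constant $\kappa>0$ with the following property.
If $0<q<p<1$, $\eps>0$ and $\bar f_n(p)\le\eps^2\le1/2$, then
\[
 f_n(q)\le \eps^2\, 8^{-(p-q)/(\kappa\eps)}.
\]
\end{theorem}

\begin{corollary}\label{c}
If $\theta(p)=0$ and $0<q<p$, then $\liminf_{n\to\infty} n^2f_n(q)=0$.
\end{corollary}

\begin{proof}
Choose $0<\eps\le1/2$ with $3\kappa\eps<p-q$. Almost surely the black components
meeting $\La_1$ are bounded and finite in number, so $f_n(p)\to0$, and there is an
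$n_0$ with $\bar f_{n_0}(p)\le\eps^2$. Set
\[
 n_k=8^kn_0,\qquad \eps_k=2^{-k}\eps,\qquad p_0=p,\qquad p_{k+1}=p_k-\kappa\eps_k,
\]
noting that $p_k-q>\kappa\eps$ for every $k$. If $\bar f_{n_k}(p_k)\le\eps_k^2$,
then Theorem~\ref{th_key} gives $f_{n_k}(p_{k+1})\le\eps_k^2/8$, so by \eqref{avg}
\[
 \bar f_{n_{k+1}}(p_{k+1})\le\eps_k^2/8+\eps_k^2/8=\eps_{k+1}^2.
\]
Thus $\bar f_{n_k}(p_k)\le\eps_k^2$ for all $k$. Applying Theorem~\ref{th_key} once
more, from $p_k$ to $q$, gives $f_{n_k}(q)\le8^{-2^k}=o(n_k^{-2})$.
\end{proof}

Next we show that this weak decay implies all the exponential bounds.

\begin{lemma}\label{l_size}
If $\liminf_{n\to\infty} n^2f_n(p)=0$, then there are $C,c>0$ such that
$\Pr_p(\size(C_0)\ge u)\le Ce^{-cu}$ for all real $u>0$, for each of the three
notions of size.
\end{lemma}

\begin{proof}
Let $L=2n$, with $n$ large. Tile $H$ by closed cubes of side $L$, called
\emph{blocks}, indexed in the natural way by triples of integers. For a block $B$,
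let $B^+=\{y\in H:d(y,B)\le2L\}$. Call $B$ \emph{bad} if $B^+$ contains at least one of
\begin{enumerate}
\item[(i)] a point $y$ with $d(y,\PP)>L$,
\item[(ii)] a black path whose ends are at distance $L$,
\item[(iii)] the origin.
\end{enumerate}
When (i) fails, the colouring of $B^+\cap\RR^2$ is determined by the nuclei within
distance $3L$ of $B$. So these nuclei determine whether $B$ is bad.

Covering $B^+$ by $O(1)$ balls of radius $n$ centred in $H$, we see from \eqref{hole}
that (i) has probability $O(e^{-n^3})$. A path as in (ii) joins $v+\La_1$ to
$v+\partial\La_n$ for one of $O(n^2)$ points $v\in\Z^2$, so (ii) has probability
$O(n^2f_n(p))$. We may therefore fix $n$ so that each block not satisfying (iii) is
bad with probability at most $\eta=e^{-4096}$.

Consider the union of the empty balls centred in $C_0$, namely
\[
 Z=\{y\in H: d(x,y)\le d(x,\PP)\hbox{ for some }x\in C_0\}.
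\]
This set is connected, and contains both $C_0$ and $C_0^G$. We claim that every
block $B$ meeting $Z$ is bad. Let $y\in B\cap Z$, and take $x\in C_0$ with
$d(x,y)\le d(x,\PP)$. If $d(x,y)\le L$, follow a black path from $x$ towards the
origin until it reaches the origin or reaches distance $L$ from $x$. This stays in
$B^+$, so (ii) or (iii) holds. If $d(x,y)>L$, let $y'$ be the point of the segment
$yx$ at distance $\min\{2L,d(x,y)\}$ from $y$. Then $y'\in B^+$ and
\[
 d(y',\PP)\ge d(x,\PP)-d(x,y')\ge d(x,y)-d(x,y')=d(y,y')>L,
\]
so (i) holds. This proves the claim.

Call two blocks adjacent if they meet, and let an \emph{animal} be a connected set
of blocks including $[0,L]^3$. By walking around a spanning tree, we see that there
are at most $26^{2m}\le e^{7m}$ animals of size $m$. Each contains at least $m/512$
blocks whose indices agree modulo $8$. These are at distance at least $7L$ from one
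another, so they are bad independently, and at most one of them satisfies (iii).
Writing $M$ for the number of blocks meeting $Z$, we obtain
\begin{equation}\label{M}
 \Pr_p(M\ge m)\le e^{7m}\eta^{m/512-1}=\eta^{-1}e^{-m}.
\end{equation}

The area of $C_0$ is at most $L^2M$ and its diameter is at most $2LM$, so \eqref{M}
deals with these two sizes. If $M\le m$, then $C_0^G$ lies in some animal of size $m$.
The number $X$ of nuclei in a given such animal is Poisson with mean $L^3m$, so
$\E e^X\le e^{2L^3m}$. Hence
\[
 \Pr_p(|C_0^G|\ge u)\le\eta^{-1}e^{-m}+e^{(7+2L^3)m-u},
\]
and it suffices to take $m=\lceil u/(14+4L^3)\rceil$.
\end{proof}

The remaining ingredient uses planarity and the symmetry between the colours.

\begin{lemma}\label{l_half}
We have $\theta(1/2)=0$.
\end{lemma}

\begin{proof}
Let $p=1/2$ and suppose that $\theta(p)>0$. By Lemma~\ref{l_ray} and ergodicity,
there is a.s.\ a pure black ray. Let $D$ be a closed disk centred at the origin,
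so large that some such ray meets $D$ with probability greater than $1-6^{-6}$.
Divide $\partial D$ into six equal closed arcs $I_1,\ldots,I_6$, in cyclic order. Let
$E_i$ be the increasing event that some pure black ray starts on $I_i$ and avoids the
interior of $D$. If a pure black ray meets $D$, then its part from the last visit
onwards shows that some $E_i$ holds. By rotational symmetry and Harris's Lemma,
\[
 \Pr(E_i^{\mathrm c})^6\le\Pr(E_1^{\mathrm c}\cap\cdots\cap E_6^{\mathrm c})<6^{-6}.
\]
So each $E_i$ fails with probability less than $1/6$, and the same is true for white.
With positive probability, then, there are pure black rays from $I_1,I_3,I_5$ and
pure white rays from $I_2,I_4,I_6$, all avoiding the interior of $D$.

Suppose that this happens. Let $W$ be the finite set of nuclei whose cells meet $D$;
it is connected in $G$. Let $G^+$ be the subgraph of $G$ induced by $\PP^+$. After its
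last visit to the cells of $W$, each black ray runs through the cells of an infinite
component of $G^+-W$ that is adjacent to $W$. These three components are distinct.
Otherwise, a black path avoiding the interior of $D$ would join the starting points of
two of the black rays. By the Jordan curve theorem it would meet one of the pure
white rays, which is impossible.

Thus, with positive probability, $W$ is adjacent to at least three infinite components
of $G^+-W$. Given the uncoloured process $\PP$, this event is independent of the
colours in $W$. So, for some constant $R$, with positive probability this event holds,
all of $W$ is black, and the cells of $W$ lie within distance $R$ of the origin.
Call $x\in\RR^2$ a \emph{fork} if the translate of this last event by $x$ holds, and
write $W_x$ for the corresponding set of nuclei.

Consider the forks $x\in3R\,\Z^2$ with $\|x\|_\infty<n-R$. Their expected number is of
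order $n^2$. Let $\Gamma$ be the subgraph of $G^+$ induced by the nuclei whose cells meet
$\La_n$, and call a vertex \emph{outer} if its cell meets $\partial\La_n$. The sets $W_x$
are disjoint and connected in $\Gamma$, and contain no outer vertex. Follow each of the
three infinite components from $W_x$ until it first reaches an outer vertex. This gives
three outer vertices that are joined to $W_x$ in $\Gamma$ but lie in different
components of $\Gamma-W_x$.

Contract each $W_x$ to a vertex, choose a spanning tree of each component, and
repeatedly delete leaves that are not outer. Outer vertices that were joined remain
joined, so each $W_x$ survives, with degree at least $3$. A finite forest has at least
as many leaves as vertices of degree at least $3$. Hence there are at least as many
outer vertices as forks. But the expected number of outer vertices is $O(n)$, a
contradiction for large $n$.
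\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
By Lemma~\ref{l_half} and monotonicity, $\theta(p)=0$ for $p\le1/2$. For $p<1/2$,
Corollary~\ref{c} and Lemma~\ref{l_size} apply. Since $C_0$ is empty with probability
$1-p$, we have
\[
 \Pr_p\bigl(\size(C_0)\ge u\bigr)\le\min\{p,\,Ce^{-cu}\}
\]
for all $u>0$. A bound of this form survives the rescaling in Section~\ref{sec_basic},
and is at most $e^{-au}$ for all $u\ge1$ if $a>0$ is small enough. In particular,
$\chi(p)<\infty$.

At $p=1/2$, the Hex Lemma and symmetry show that, with probability at least $1/2$, some
black component meets the left and right sides of $[0,n]^2$. In that case a black path
joins $v+\La_1$ to $v+\partial\La_n$ for one of the $n+1$ lattice points $v$ on the left
side. Thus $f_n(1/2)\ge1/(2n+2)$ for every $n$. By Corollary~\ref{c}, it follows that
$\theta(p)>0$, and so $\chi(p)=\infty$, for every $p>1/2$.
\end{proof}

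\section{Exploring the black set}\label{sec_expl}

We now prove Theorem~\ref{th_key}. Tile $H$ by unit cubes, whose coloured contents are
independent. An \emph{exploration} reads the contents of distinct cubes one at a time.
Its choice of the next cube, or its decision to stop, depends only on what it has read
and on an independent random variable chosen at the start. It \emph{decides} an event
$A$ if a.s.\ it stops after finitely many steps, and what it has read then determines
whether $A$ holds.

The first half of the next proof is the argument of~\cite{OSSS}. The second half is a
variant of an argument in~\cite{HJM}.

\begin{lemma}\label{l_piv}
Let $A$ be an increasing event, and let $\Piv$ be the number of nuclei pivotal for $A$.
If $A$ is decided by an exploration that reads each cube with probability at most
$\delta$, then
\[
 \Pr_p(A)\bigl(1-\Pr_p(A)\bigr)\le2\delta\,\E_p(\Piv).
\]
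\end{lemma}

\begin{proof}
For a cube $K$, let $J_K$ be the probability that replacing the contents of $K$ by an
independent copy changes $1_A$. Take two independent coloured processes $\omega$ and
$\omega'$, and run the exploration on $\omega$; say it reads $K_1,\ldots,K_\tau$. Let
$\omega_t$ agree with $\omega'$ in $K_1,\ldots,K_t$ and with $\omega$ elsewhere.

Condition on the history of the exploration up to step $t$. The contents seen so far
have all been discarded from $\omega_t$, so $\omega_t$ still has law $\Pr_p$. If the
exploration continues, then $K_{t+1}$ is known, and $\omega_{t+1}$ is obtained from
$\omega_t$ by resampling that cube independently. If it stops, then $1_A(\omega)$ is
known. Thus $1_A(\omega_\tau)$ is an independent copy of $1_A(\omega_0)$, and
\begin{align}
 2\Pr_p(A)\bigl(1-\Pr_p(A)\bigr)
 &\le\sum_{t\ge0}\Pr\bigl(\tau>t,\ 1_A(\omega_{t+1})\ne1_A(\omega_t)\bigr)\nonumber\\
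 &=\sum_K\Pr(K\hbox{ is read})\,J_K\le\delta\sum_KJ_K.\label{hyb}
\end{align}

Now fix $K$. Generate its contents as the first $N$ terms of a sequence $z_1,z_2,\ldots$
of independent, uniformly placed, randomly coloured points, where $N$ is an independent
Poisson variable with mean $1$. Let $X_m$ be the value of $1_A$ when $K$ contains just
$z_1,\ldots,z_m$, the other cubes being unchanged. Comparing each of two samples of $K$
with the empty cube gives $J_K\le2\Pr(X_N\ne X_0)$. For $m\ge1$ we have
$\Pr(N\ge m)\le2\Pr(N=m)$, so
\begin{align*}
 \Pr(X_N\ne X_0)&\le\sum_{m\ge1}\Pr(N\ge m)\,\Pr(X_m\ne X_{m-1})\\
 &\le2\Pr(N\ge1,\ X_N\ne X_{N-1}).
\end{align*}
Since $A$ is increasing, both $X_N$ and $X_{N-1}$ lie between the values of $1_A$ with
$z_N$ white and with $z_N$ black. So if they differ, $z_N$ is pivotal. Hence $J_K$ is at
most $4$ times the probability that $K$ contains a pivotal nucleus, and
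$\sum_KJ_K\le4\E_p(\Piv)$. The result follows from \eqref{hyb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_key}]
Note that $n\ge2$, as $\bar f_1=1$. We work at an arbitrary parameter $s\in[q,p]$, so
$f_n(s)\le\bar f_n(s)\le\eps^2\le1/2$. Tile $\La_n$ by closed unit squares.

To \emph{examine} a square $Q$, read the unread cubes in order of their distance from
$Q$. Stop when every unread cube is at distance more than $\rho+2$ from $Q$, where $\rho$
is the distance from $Q$ to the nearest nucleus found so far ($\rho=\infty$ if there is
none). Since $Q$ has diameter less than $2$, its colouring is then known. A cube $K$ can
be read while examining $Q$ only on the event
\[
 F_{K,Q}=\{d(Q,\PP)\ge d(K,Q)-2\}.
\]
By \eqref{hole}, $\Pr(F_{K,Q})\le\exp\bigl(-(d(K,Q)-2)^3\bigr)$ when $d(K,Q)\ge2$. So
there is an absolute constant $C$ such that $\sum_Q\Pr(F_{K,Q})^{1/2}\le C$ for every $K$.

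Following~\cite{DRT}, choose $k$ uniformly from $\{1,\ldots,n\}$ and explore from
$\partial\La_k$. More precisely, let $U$ be the union of the squares examined so far.
Call an unexamined square \emph{eligible} if it meets $\partial\La_k$, or contains a point
joined to $\partial\La_k$ by a black path in $U$. As long as there are eligible squares,
examine the first of them in some fixed order.

When we stop, every black path in $\La_n$ starting on $\partial\La_k$ lies in $U$.
Otherwise, its first point in an unexamined square would make that square eligible.
A path in $\La_n$ from $\La_1$ to $\partial\La_n$ meets $\partial\La_k$, so the exploration
decides $A_n$.

Fix a square $Q$ and a corner $v$ of $Q$, and set $j=\bigl|\|v\|_\infty-k\bigr|$.
If $j\ge2$ and $Q$ is examined, then a black path joins $v+\La_1$ to $v+\partial\La_j$.
So, given $k$, the square $Q$ is examined with probability at most $f_j(s)$; for $j\le1$
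this is trivial. As $k$ varies, $j$ takes each value at most twice. Since $f_j$ is
non-increasing in $j$, averaging over $k$ shows that $Q$ is examined with probability at
most $2\bar f_n(s)\le2\eps^2$. By the Cauchy--Schwarz inequality, for every cube $K$,
\[
 \Pr(K\hbox{ is read})
 \le\sum_Q\Pr(Q\hbox{ is examined})^{1/2}\,\Pr(F_{K,Q})^{1/2}\le2C\eps.
\]
Applying Lemma~\ref{l_piv} to $A_n$, and using $1-f_n(s)\ge1/2$, we find that
$\E_s(\Piv)\ge f_n(s)/(8C\eps)$.

Given the uncoloured process, $A_n$ depends only on the colours of the finitely many cells
meeting $\La_n$. Integrating Russo's formula and then averaging over $\PP$ shows that
$f_n$ is an indefinite integral of $s\mapsto\E_s(\Piv)$. Thus $f_n$ is absolutely
continuous, and $f_n'\ge f_n/(8C\eps)$ almost everywhere on $[q,p]$. Hence
\[
 f_n(q)\le f_n(p)\,e^{-(p-q)/(8C\eps)},
\]
which gives the result with $\kappa=8C\log8$.
\end{proof}

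\section{Extensions}

We close with two remarks on the other models mentioned in~\cite{BRJM}. Suppose that the
crystals grow according to a norm on $\RR^2$ that has only the symmetries of the square.
The sets in \eqref{star} are still star-shaped. In Lemma~\ref{l_half} one replaces the six
arcs of a circle by the eight half-sides of a square; elsewhere only constants change.
For plane slices of the Voronoi tessellation of $\RR^m$, $m>3$, one takes
$H=\RR^2\times[0,\infty)^{m-2}$, uses $m$-dimensional cubes and blocks, and lowers the last
coordinate in Lemma~\ref{l_ray}.

Harris's Lemma was used only in Lemma~\ref{l_half}, and plane topology only there and in
the appeal to the Hex Lemma. Neither enters the proof that $\theta(p)=0$ implies
exponential decay at every smaller parameter.

\end{document}
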